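\documentclass[12pt]{amsart}
\usepackage{mathpazo,fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathrm{SW}}

\title[Geometric formality, scalar curvature and the first Betti number]{Geometric formality, scalar curvature\\ and the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Kotschick's classification of geometrically formal four-manifolds that carry a metric of
non-negative scalar curvature. It uses no minimal hypersurfaces, and no classification of the symplectic four-manifolds
with positive scalar curvature or with Ricci-flat metrics. For positive first Betti number the argument applies to all
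$n$-manifolds with $b_1\geq n-3$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Riemannian metric on a closed oriented manifold is formal if its harmonic forms are closed under the wedge product,
and a manifold with such a metric is geometrically formal~\cite{Formal}. B\"ar~\cite{B} studied formal metrics of
non-negative sectional curvature in dimension four. Kotschick~\cite[Theorem~2]{K} proved the following theorem, in which only
the scalar curvature is constrained, and the two hypotheses may be satisfied by different metrics.

\begin{thm}\label{t:main}
Let $M$ be a closed oriented four-manifold that has a formal metric, and also has a metric of non-negative scalar curvature.
Then, up to diffeomorphism, $M$ is one of the following:
\begin{enumerate}
\item a rational homology sphere,
\item $\C P^2$, $S^2\times S^2$, or one of the two orientable $S^2$-bundles over $T^2$,
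\item the mapping torus of an orientation-preserving diffeomorphism $\varphi$ of a three-manifold $N$, where $N$ carries a metric of
positive scalar curvature and $1$ is not an eigenvalue of $\varphi^*$ on $H^1(N;\R)$, or
\item a flat manifold.
\end{enumerate}
\end{thm}

The proof in~\cite{K}, which is the only one we know of, is divided according to whether $M$ admits positive scalar curvature,
and then according to whether $b_2(M)$ vanishes. For positive scalar curvature it uses the classification of symplectic
four-manifolds with such metrics by Liu~\cite{L} and Ohta--Ono~\cite{OO}, the uniqueness theorem of Lalonde--McDuff~\cite{LM} for symplectic
forms on ruled surfaces, and the minimal hypersurfaces of Schoen--Yau~\cite{SY}. For the remaining case it uses the
Kotschick--Wehrheim classification of Ricci-flat symplectic four-manifolds~\cite[Appendix]{Monopole} and Hitchin's classification of the
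quotients of $K3$ surfaces~\cite{Hi}. Deng~\cite{D} has since shown that all the manifolds in~(3) do have positive scalar curvature. His
proof of the restriction on the fiber again uses minimal hypersurfaces.

The proof given here needs none of these five ingredients. It has two cases, according to whether $b_1(M)$ vanishes.
If $b_1(M)>0$, then $M$ fibers over a torus. Either the fiber has positive scalar curvature, or one explicit map shows that $M$ is
enlargeable. This involves no symplectic geometry, and only the dimension of the fiber matters. So we obtain, in Section~\ref{s:tori}:

\begin{thm}\label{t:tori}
Let $M$ be a geometrically formal closed oriented manifold of dimension $n\geq 3$ with $k=b_1(M)\geq\max\{1,n-3\}$.
If $M$ has a metric of non-negative scalar curvature, then $M$ is a flat manifold, or a fiber bundle over $T^k$ whose fiber is
$S^2$ or a closed oriented three-manifold admitting positive scalar curvature.
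\end{thm}

If $b_1(M)=0$ and $b_2(M)>0$, then $2\chi+3\sigma>0$ for a suitable orientation. This inequality leaves three possible
intersection forms. It also makes the Seiberg--Witten vanishing argument work for non-negative scalar curvature, so that Ricci-flat metrics
need no separate treatment. Formality lets us prescribe the class of the symplectic form, and in Section~\ref{s:4} we choose an integral
class for which there is a holomorphic curve of area $0$ or $1$. Area $0$ is absurd. A curve of area $1$ has a single, simple component, and
this turns out to be an embedded sphere.

The proof is not elementary. It keeps geometrization, and the basic theorems of Taubes and McDuff on which~\cite{L,OO} are built,
and it uses the Gromov--Lawson obstruction for enlargeable manifolds. These results are stated in Section~\ref{s:prelim}.
The techniques also have precedents. Lemma~\ref{l:enl} adapts an argument of Gromov--Lawson~\cite[Section~4]{GL1}; for related results
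about fiber bundles see~\cite[Proposition~6.1]{HS} and~\cite{He}. Finding a sphere by wall crossing is the method of Taubes for
$\C P^2$~\cite{T3}, and of~\cite{L,OO}. The choice of symplectic class that excludes the odd indefinite form is taken from~\cite[Lemma~9]{K}.

The last section records what Theorem~\ref{t:tori} gives in dimensions other than four.

\section{Preliminaries}\label{s:prelim}

Manifolds are smooth and connected, and diffeomorphisms need not preserve orientations unless we say so.
We abbreviate positive scalar curvature to psc.

\subsection{Geometric formality}

If $\alpha$ and $\beta$ are harmonic forms of complementary degrees for a formal metric, then $\alpha\wedge\beta$ is harmonic, and so is
a constant multiple of the volume form. Taking $\beta=*\alpha$, respectively $\beta=\alpha$, gives the only two consequences of formality
that we use; cf.~\cite{Formal}:
\begin{itemize}
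\item[(F1)] A non-trivial harmonic form has no zeros. Hence linearly independent harmonic $p$-forms are linearly independent at every point.
\item[(F2)] In dimension four, the harmonic representative of a class of positive square in $H^2(M;\R)$ is a symplectic form
inducing the given orientation.
\end{itemize}

\subsection{Scalar curvature and enlargeability}

Call an oriented Riemannian $n$-manifold \emph{$\varepsilon$-hyperspherical} if it has a smooth map $f$ to the unit sphere $S^n$ that is constant
outside a compact set, has non-zero degree, and satisfies $|df|\leq\varepsilon$. A closed oriented manifold is \emph{compactly enlargeable} if,
for some and hence any metric, it has a finite $\varepsilon$-hyperspherical Riemannian covering for every $\varepsilon>0$.
We use three known facts.
\begin{itemize}
\item[(C1)] A closed Riemannian manifold that has an $\varepsilon$-hyperspherical spin covering, finite or not, for every $\varepsilon>0$
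does not have psc (Gromov--Lawson~\cite[Section~5]{GL2}).
\item[(C2)] A closed oriented manifold of dimension $1$, $2$ or $3$ that admits no psc metric is compactly enlargeable. This is elementary
for the circle and for surfaces of positive genus, which map to tori with degree one. In dimension three it follows from~\cite{GL1} and
Perelman's geometrization theorem; see~\cite[Theorem~3]{KN}.
\item[(C3)] On a closed manifold that admits no psc metric, every metric of non-negative scalar curvature is Ricci-flat
(Bourguignon; see~\cite{KW}).
\end{itemize}

\subsection{Symplectic four-manifolds}\label{ss:sympl}

Let $(M,\omega)$ be a closed symplectic four-manifold with $b_1=0$ and $b_2^+=1$, and let $c=c_1(M,\omega)$. The class $c$ is characteristic,
and $c^2=2\chi+3\sigma=9-b_2^-$. We identify homology and cohomology by Poincar\'e duality.

Twisting the canonical $\mathrm{Spin}^c$ structure by $e\in H^2(M;\Z)$ gives one with first Chern class $c+2e$. Its Seiberg--Witten equations
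for a metric $g$ and a self-dual two-form $\eta$ are
$$
D_A\psi=0 \ , \qquad F_A^+=q(\psi)+i\eta \ ,
$$
and their moduli space has expected dimension $e^2+c\cdot e$. Let $h$ be a self-dual $g$-harmonic form with $[h]\cdot[\omega]>0$. If
$$
\Delta=2\pi(c+2e)\cdot[h]+\int_M\eta\wedge h
$$
is non-zero, then no solution has $\psi=0$, and the Seiberg--Witten invariant is defined and depends on $(g,\eta)$ only through the sign of $\Delta$.
We write $\SW_{\pm}(e)\in\Z/2$ for the two resulting invariants modulo $2$; compare~\cite[Section~3]{HK} for the conventions.
\begin{itemize}
\item[(S1)] $\SW_-(0)=1$ (Taubes~\cite{T1,T2}).
\item[(S2)] If $e^2+c\cdot e\geq 0$, then $\SW_+(e)\neq\SW_-(e)$ (wall crossing for $b_1=0$; see~\cite{KM,LL}).
\item[(S3)] If $e\neq 0$ and $\SW_-(e)=1$, then $e$ is \emph{effective}: for some $\omega$-compatible almost complex structure $J$ it is a
non-empty sum $\sum m_i[C_i]$, where the $m_i$ are positive integers and the $C_i$ are non-constant simple $J$-holomorphic curves with closed
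connected domains (Taubes~\cite{T3}).
\end{itemize}
We also use the adjunction inequality and the recognition theorem of Gromov and McDuff.
\begin{itemize}
\item[(S4)] A simple $J$-holomorphic curve in the class $e$, with closed connected domain of genus $\gamma$, satisfies
$2\gamma-2\leq e^2-c\cdot e$, with equality only if it is embedded~\cite{M2}.
\item[(S5)] If a closed symplectic four-manifold contains a symplectically embedded sphere of square $0$ or $1$, and none of square $-1$,
then it is diffeomorphic to $\C P^2$ or to an $S^2$-bundle over a closed oriented surface~\cite{Gr}, \cite[Theorem~1.4]{M1}.
\end{itemize}

\section{Bundles over tori}\label{s:tori}

The proof of Theorem~\ref{t:tori} rests on the following lemma. The base is unwrapped first and the fiber afterwards, and because of this
order no control of the monodromy is needed.

\begin{lem}\label{l:enl}
Let $a\colon M^n\longrightarrow T^k$, $k\geq 1$, be a smooth fiber bundle whose fiber $F$ is a compactly enlargeable closed oriented manifold
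of dimension $m\in\{1,2,3\}$. Then $M$ admits no psc metric.
\end{lem}
\begin{proof}
Fix arbitrary metrics on $M$ and on $F$, and give all their coverings the lifted metrics. Fix also smooth maps of degree one
$$
w\colon\R^k\longrightarrow S^k \ , \qquad \kappa\colon S^m\times S^k\longrightarrow S^n \ ,
$$
such that $w$ takes a constant value $*$ outside the unit ball, and $\kappa$ is constant on $S^m\times\{*\}$.

The bundle becomes trivial when pulled back to $\R^k$, so $F\times\R^k$ covers $M$. The projection $(x,t)\mapsto t$ is a lift of $a$, and
therefore has bounded derivative. Given $\varepsilon>0$, we can thus choose $R$ so large that the derivative of $(x,t)\mapsto w(t/R)$ has norm at
most $\varepsilon$. On the compact set $\{|t|\leq R\}$ the derivative of the other projection $(x,t)\mapsto x$ is bounded by some $C>0$.
Now choose a finite covering $F'$ of $F$ and a map $f\colon F'\longrightarrow S^m$ of non-zero degree with $|df|\leq\varepsilon/C$, and define
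$$
\Phi\colon F'\times\R^k\longrightarrow S^n \ , \qquad \Phi(x,t)=\kappa\big(f(x),w(t/R)\big) \ .
$$
This map is constant outside the compact set $\{|t|\leq R\}$, and on that set $|d\Phi|\leq 2\varepsilon\sup|d\kappa|$. Its degree
is $\deg f\neq 0$. The covering $F'\times\R^k$ of $M$ is spin, because $F'$ is oriented and of dimension at most three.
Since $\varepsilon$ is arbitrary, (C1) shows that the metric on $M$ does not have psc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tori}]
Represent a basis of $H^1(M;\Z)$ by one-forms that are harmonic for a formal metric. Integrating them gives the Albanese map
$M\longrightarrow T^k$. By (F1) this is a submersion, hence a fiber bundle; cf.~\cite[Theorem~7]{Formal}. It is surjective on fundamental
groups, so the fiber $F$ is connected. Moreover, $F$ is closed and oriented, of dimension $n-k\leq 3$.

If $F$ is a point, then $M=T^n$. If $F$ admits psc, then it is $S^2$ or a three-manifold as in the statement. Otherwise $M$ admits no psc
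metric, by (C2) and Lemma~\ref{l:enl}. The given metric of non-negative scalar curvature is then Ricci-flat by (C3), and by Bochner's theorem it
has $k$ independent parallel one-forms. Locally it is therefore the product of $\R^k$ with a Ricci-flat manifold of dimension at most three,
and so it is flat.
\end{proof}

\section{Four-manifolds}\label{s:4}

For vanishing first Betti number the curvature assumption enters only through the next lemma, whose proof uses Witten's
vanishing argument~\cite{W}.

\begin{lem}\label{l:eff}
Let $(M,\omega)$ be as in Subsection~\ref{ss:sympl}, with $c^2>0$, and let $M$ have a metric $g$ with scalar curvature $s\geq 0$.
Then $c\cdot[\omega]>0$, and every class $e\neq 0$ with $e^2+c\cdot e\geq 0$ and $e\cdot[\omega]\geq 0$ is effective.
\end{lem}
\begin{proof}
Let $e$ be any class with $e^2+c\cdot e\geq 0$, so that $(c+2e)^2\geq c^2>0$. Since $b_2^+=1$, the classes of positive square form two
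opposite convex cones, and any two classes in the same cone have positive product. As $[h]$ and $[\omega]$ lie in the same cone, the number $\Delta$ for
the parameters $(g,0)$ is non-zero and has the sign of $(c+2e)\cdot[\omega]$. For these parameters the Weitzenb\"ock formula shows that
every solution satisfies
$$
\int_M \big(4|\nabla_A\psi|^2+s|\psi|^2+|\psi|^4\big)\,d\mathrm{vol}_g=0 \ .
$$
Thus $\psi=0$, which is impossible as $\Delta\neq 0$. So there are no solutions, and
$$
\SW_{\pm}(e)=0 \ , \quad\textrm{where $\pm$ is the sign of } (c+2e)\cdot[\omega]\neq 0 \ .
$$
For $e=0$, comparison with (S1) gives $c\cdot[\omega]>0$. For $e$ as in the statement we then have $(c+2e)\cdot[\omega]>0$, and so
$\SW_+(e)=0$. By (S2) and (S3), $e$ is effective.
\end{proof}

\begin{prop}\label{p:zero}
Let $M$ be a geometrically formal closed oriented four-manifold with $b_1(M)=0$ and $b_2(M)>0$. If $M$ has a metric of non-negative scalar
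curvature, then it is diffeomorphic to $\C P^2$ or to $S^2\times S^2$.
\end{prop}
\begin{proof}
Orient $M$ so that $\sigma\geq 0$, and fix a formal metric. The oriented rank three bundle $\Lambda^+$ of self-dual two-forms is
non-trivial, since $p_1(\Lambda^+)=2\chi+3\sigma>0$. So it does not have two pointwise independent sections, and (F1) gives $b_2^+\leq 1$.
Hence $b_2^+=1$ and $b_2^-\leq 1$; cf.~\cite[Subsection~5.3]{Formal}.

The unimodular lattice $H^2(M;\Z)/\mathrm{torsion}$ therefore has a basis as in one of the three rows of the following table.
By (F2) there is a symplectic form $\omega$ in the class shown.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c|c}
\textrm{intersection form} & [\omega] & c & e & e^2 & c\cdot e & e\cdot[\omega] \\ \hline
H^2=1 & H & 3H & H & 1 & 3 & 1 \\
P^2=Q^2=0, \ P\cdot Q=1 & P+Q & 2P+2Q & P & 0 & 2 & 1 \\
H^2=1, \ E^2=-1, \ H\cdot E=0 & H & 3H-E & E & -1 & 1 & 0
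\end{array}
$$
The entries for $c$ are forced by $c^2=9-b_2^-$ and by the inequality $c\cdot[\omega]>0$ of Lemma~\ref{l:eff}. This is clear in the first row.
In the second row $c=xP+yQ$ with $xy=4$ and $x+y>0$, and $x$ and $y$ are even because $c$ is characteristic. In the third row $c=xH+yE$ with
$x^2-y^2=8$ and $x>0$, so $c=3H\pm E$, and we choose the sign of $E$ to suit.

Lift the class $e$ in the table to $H^2(M;\Z)$ in any way. In each row Lemma~\ref{l:eff} applies, and gives $e=\sum m_i[C_i]$ as in (S3).
Since $\omega$ has integral periods, the area of each $C_i$ is a positive integer. Therefore
$$
1\leq\sum m_i\leq e\cdot[\omega] \ .
$$
This rules out the third row. In the other two it shows that $e$ is represented by a single simple curve. As $e^2-c\cdot e=-2$, this curve is
an embedded sphere by (S4). It is symplectic, of square $1$ or $0$, and neither lattice has a class of square $-1$. By (S5), $M$ is $\C P^2$ or
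an $S^2$-bundle over a surface. In the latter case the base is $S^2$ because $b_1(M)=0$, and the bundle is trivial because the intersection
form is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $b_1(M)=0$, then $M$ is a rational homology sphere or Proposition~\ref{p:zero} applies. If $b_1(M)>0$ and $M$ is not a flat manifold,
Theorem~\ref{t:tori} leaves two possibilities. The first is an oriented $S^2$-bundle over $T^2$. Its structure group reduces to
$SO(3)$~\cite{Sm}, so it is one of two bundles, distinguished by $w_2\in H^2(T^2;\Z/2)$. The second is that $b_1(M)=1$ and $M$ fibers over the
circle, with fiber a psc three-manifold $N$. The monodromy $\varphi$ preserves the orientation because $M$ is orientable, and the Wang sequence gives
$$
\dim\ker\big(\varphi^*-1\colon H^1(N;\R)\longrightarrow H^1(N;\R)\big)=b_1(M)-1=0 \ .
$$
This completes the proof.
\end{proof}

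\begin{rem}
Every closed symplectic four-manifold with $b_1=0$ and $b_2=1$ is geometrically formal, since the harmonic forms of a compatible metric are spanned by
$1$, $\omega$ and $\omega^2$. Theorem~\ref{t:main} thus includes a characterization of $\C P^2$ up to diffeomorphism among these manifolds.
This is why we do not expect that Subsection~\ref{ss:sympl} can be replaced by something elementary.
\end{rem}

\begin{rem}
We have not treated the variant of Theorem~\ref{t:main} for non-negative Ricci curvature, \cite[Theorem~4]{K}. In the version cited, its list needs
to be enlarged. The mapping torus of the isometry $(x,z)\mapsto(-x,\bar z)$ of $S^2\times S^1$ is orientable, with $b_1=1$ and $b_2=0$, and its local
product metric is formal and non-negatively curved. It has the fundamental group of the Klein bottle and is not aspherical, so it is not on that list.
It does fall under case~(3) of Theorem~\ref{t:main}.
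\end{rem}

\section{Other dimensions}

Let $M$ be a geometrically formal closed oriented $n$-manifold with a metric of non-negative scalar curvature.

For $n=3$ and $b_1(M)>0$, Theorem~\ref{t:tori} says that $M$ is flat or is $S^1\times S^2$. If $b_1(M)=0$, then $M$ is flat by (C3), or it admits psc
and is a connected sum of spherical space forms by~\cite[Theorem~3]{KN} and geometrization. This recovers the list in~\cite[Theorem~1]{K}.

For $b_1(M)=n-2$, Theorem~\ref{t:tori} says that $M$ is flat or is an $S^2$-bundle over $T^{n-2}$. This was proved in~\cite[Section~5]{K} using a case of the
strong Novikov conjecture, which Lemma~\ref{l:enl} makes unnecessary. The case $b_1(M)=n-3$ of Theorem~\ref{t:tori} gives an extension of the kind
anticipated at the end of~\cite{K}.

\end{document}
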